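\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\wX}{\widetilde X}
\newcommand{\wC}{\widetilde C}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}

\begin{document}

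\title{Murphy's Law for Equisingular and Equinormalizable Deformations of Space Curve Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every reduced singularity defined over the algebraic numbers occurs, up to a smooth factor, both as the $\delta$--constant stratum and as the $\mu$--constant stratum of an irreducible complete intersection curve singularity in $(\C^3,0)$. The smoothness and irreducibility theorems for these strata, which hold for all plane curves, therefore fail completely in codimension two. This answers a question of Greuel. In every positive characteristic we also construct an irreducible complete intersection space curve singularity that cannot be lifted to characteristic zero together with its normalization.
\end{abstract}

\renewcommand{\contentsname}{Table of Contents}
\tableofcontents

\addcontentsline{toc}{section}{Introduction}
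\vspace{1cm}
\noindent\textbf{\Large Introduction}\\

This article is concerned with the structure of the equisingular and the equinormalizable stratum of a curve singularity that is not planar. For a plane curve the $\mu$--constant stratum $\Delta^\mu$ in the semiuniversal base is smooth. The $\delta$--constant stratum $\Delta^\delta$ is irreducible, its normalization is smooth, and its general fibre is nodal. Greuel \cite[Problem 6]{Gr17} asks what can be said about the equisingular strata of other curves, in particular about smoothness and irreducibility. He proposes complete intersections and curves in $(\C^3,0)$ as the most accessible classes, since their semiuniversal base is smooth. His Problem 5 concerns $\Delta^\delta$ for the same classes.
\medskip

We show that both strata are arbitrarily singular, even for curves which belong to both classes and have only one branch. Two complex germs are called \textbf{smoothly equivalent} if they become isomorphic after multiplying each with a smooth germ.

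\begin{Theorem}(cf. Theorem \ref{main}):

Let $T$ be a reduced scheme of finite type over $\overline\Q$ and $t\in T(\C)$. There is an irreducible complete intersection curve singularity $(C,0)\subset(\C^3,0)$ with the following properties.
\begin{enumerate}
\item[(1)] $(\Delta^\delta,0)$ and $(\Delta^\mu,0)$ are both smoothly equivalent to $(T,t)$.
\item[(2)] In a $\delta$--constant $1$--parameter deformation of $(C,0)$ every fibre has exactly one singular point, and its multiplicity is constant.
\item[(3)] Every $\mu$--constant $1$--parameter deformation of $(C,0)$ is equisaturated.
\end{enumerate}
\end{Theorem}

The strata carry their reduced structure, as in Greuel's question. They can thus have any number of components, of different dimensions and with singular normalization. By (3), it does not help to replace $\mu$--constancy by Whitney regularity, strong simultaneous resolution, Zariski's discriminant criterion or equisaturation.

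\begin{Theorem}(cf. Corollary \ref{global}, Theorem \ref{charp}):
\begin{enumerate}
\item[(1)] Each $(T,t)$ as above is smoothly equivalent to a germ of a variety of integral complete intersection curves in $\P^3$ of fixed type and geometric genus.
\item[(2)] For every prime $p$ there is an irreducible algebroid complete intersection curve in $3$--space over $\overline\F_p$ without an equinormalizable lifting to characteristic $0$.
\end{enumerate}
\end{Theorem}

The closest earlier results are those of Luengo and Vakil. Luengo \cite{Lu87} found surface singularities with singular $\mu$--constant stratum, by transferring obstructions from the projectivized tangent cone. Vakil \cite{Va06} deduced ``Murphy's law'' for many deformation spaces from Mn\"ev's theorem on line arrangements. We use both ideas. Badly behaved deformation spaces of curves of higher embedding dimension, which are not complete intersections, are discussed in \cite{St25}.
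\medskip

Our curve is the zero set of a function $g$ on a surface $X$ whose projectivized tangent cone consists of an arrangement of lines and a smooth cubic. The curve has a single tangent direction, which lies on the cubic. The difficulty is to make it control the incidences of the lines, although its strict transform meets none of them. We use the fact that $g$ has \emph{no} zeros near the lines. It then has a winding number around each vanishing cycle of a plane section of $X$, and these integers obey Kirchhoff's laws. This is the familiar electrical reading of the intersection matrix of \cite{Mu61}. We choose the winding numbers so that a splitting of the arrangement would violate a divisibility condition. The cubic serves to exclude rational curves.
\medskip

Section 1 recalls the classical theorems. Section 2 introduces the winding numbers and the surfaces. In Section 3 we construct the curve and a family of deformations which is smooth over the realization space of the arrangement. Section 4 contains the main step: this family contains all equinormalizable deformations. The theorems above are deduced in Section 5, and Section 6 lists some open problems. The appendix collects the facts about valued fields needed in Section 4.

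\section{The $\delta$--constant and the $\mu$--constant stratum}

For a reduced curve singularity with $r$ branches we have $\mu=2\delta-r+1$. The invariants of a fibre of a good representative of a deformation are the sums over its singular points.

\begin{Theorem}\label{TBG}{\bf (Teissier \cite{Te80}, Buchweitz, Greuel \cite{BuG80})}\\
In a $1$--parameter deformation of a reduced curve singularity, $\delta$ and $\mu$ are upper semicontinuous. Moreover:
\begin{enumerate}
\item[(1)] $\delta$ is constant iff the family admits a simultaneous normalization.
\item[(2)] $\mu$ is constant iff $\delta$ and the sum of the numbers $r-1$ are constant.
\end{enumerate}
\end{Theorem}

We denote by $\Delta^\mu\subset\Delta^\delta$ the reduced analytic subgerms of the semiuniversal base of $(C,0)$ on which $\mu$, resp. $\delta$, keeps its value.

\begin{Theorem}{\bf (Wahl \cite{Wa74}, Diaz, Harris \cite{DH88})}\\
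For a reduced plane curve singularity $\Delta^\mu$ is smooth, and $\Delta^\delta$ is irreducible with smooth normalization.
\end{Theorem}

See also \cite[Theorem II.2.59]{GLS07}. An \textbf{arrangement} is a tuple of distinct lines $L_1,\dots,L_n\subset\P^2$. Over $\C$, its \textbf{realization space} $I$ is the reduced germ of those nearby tuples in which every concurrent triple stays concurrent.

\begin{Theorem}\label{Mnev}{\bf (Mn\"ev, Sturmfels, Lee, Vakil)}\\
Let $T$ be reduced and of finite type over $\overline\Q$, and $t\in T(\C)$. Then $(T,t)$ is smoothly equivalent to the realization space of an arrangement with $n\geq4$ in which no three of $L_1,\dots,L_4$ are concurrent.
\end{Theorem}

Indeed, by the main theorem of \cite{LV13} every singularity of finite type over $\Z$ appears, up to smooth morphisms, on an incidence scheme of points and lines in $\P^2$. In these schemes four points are fixed as a frame and any two lines meet in a marked point. We pass to $\C$ and to the reductions. Releasing the frame, forgetting the points and adding four general lines changes the germ only by smooth factors.

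\section{Surfaces attached to an arrangement}

In Sections 2--4 we fix an algebraically closed field $k$ and an arrangement $L_1,\dots,L_n$ over $k$, with $n\geq 4$ and no three of $L_1,\dots,L_4$ concurrent. Let $\kp$ be the set of intersection points of the lines, and $n_P$ the number of lines through $P\in\kp$.

Choose a smooth cubic $L_0$ which is transversal to the lines, avoids $\kp$, and has a flex $Q$ on none of the lines. Put $d_0=3$, $d_j=1$ for $j\geq1$, and $d=n+3$. Choose coordinates $(x:y:z)$ such that
\begin{itemize}
\item the line $z=0$ avoids $Q$ and meets $\bigcup_{j\geq0}L_j$ in $d$ distinct points,
\item $(0:1:0)$ lies on no $L_j$ and on no tangent of $L_0$ at a point of $L_0\cap L_j$, $j\geq1$.
\end{itemize}
Let $\ell_j$ be the equation of $L_j$ which is monic in $y$, and let $\lambda$ be an equation of the tangent of $L_0$ at $Q$.

For distinct $i,j,l\geq1$ put $e_{ijl}=2$ if $L_i,L_j,L_l$ are concurrent, and $e_{ijl}=1$ otherwise. Put $e_{ij0}=3$. For general $c_j\in k$ we set
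\[
h_0^\circ=\ell_0,\qquad h_j^\circ=\ell_j+c_jz^2\quad(j\geq1).
\]
For $i,j\geq1$ the curve $h_i^\circ=h_j^\circ=0$ is smooth with parameter $z$, and $h^\circ_l$ has order exactly $e_{ijl}$ on it.

We begin with the winding numbers.

\begin{Lemma}\label{numbers}
For arbitrarily large integers $\kappa$ there exist integers $w\geq n$, $\kappa_{ij}=\kappa_{ji}\in[\kappa,\frac32\kappa]$ and $a_{ij}=-a_{ji}\neq0$, where $0\leq i,j\leq n$ and $i\neq j$, with the following properties. Put $a_{jj}=0$ and, for $j\geq1$ and $P\in\kp\cap L_j$,
\[
m_0=w+\sum_l a_{0l},\qquad m_j=\sum_l d_la_{jl},\qquad b_{P,j}=m_j+\sum_{l:\,P\in L_l}a_{jl}.
\]
\begin{enumerate}
\item[(i)] All $m_j$ and $b_{P,j}$ are positive.
\item[(ii)] $\kappa_{j0}a_{j0}=m_0-m_j$ and $\kappa_{ij}a_{ij}=b_{P,j}-b_{P,i}$ for distinct $i,j\geq1$ and $P=L_i\cap L_j$.
\item[(iii)] Let $i,j\geq1$ be distinct and let $t_l$, $l\notin\{0,i,j\}$, be integers with $|t_l|\leq6$. If $a_{ij}$ divides $\sum_l t_l(a_{il}-a_{jl})$, then all $t_l$ are zero.
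\end{enumerate}
These properties persist if $w$ and all $a_{ij}$ are multiplied by the same positive integer.
\end{Lemma}

\pf Choose rational $\theta_{ij}=\theta_{ji}\in(1,\frac32)$, with the $\theta_{0j}$ distinct. Let $\kappa$ be a multiple of their denominators and put $\kappa_{ij}=\theta_{ij}\kappa$, $m_0=\kappa^2$ and $a_{j0}=\kappa s_j$. Divide the equations (ii) by $\kappa^2$, resp. by $\kappa$. We get a linear system for the $s_j$ and the $a_{ij}$, $1\leq i<j$, which for $\kappa\to\infty$ tends to the invertible system
\[
\theta_{0j}s_j=1,\qquad \theta_{ij}a_{ij}=3(s_j-s_i).
\]
So for large $\kappa$ there is a unique solution. It is rational and tends to the solution of the limit system. The quotients $m_j/\kappa$ and $b_{P,j}/\kappa$ tend to $3/\theta_{0j}>0$, and $w:=m_0+\sum_j a_{j0}\geq\kappa^2$.

As the $\theta_{ij}$ with $1\leq i<j$ vary, the limit vector $(a_{ij})_{1\leq i<j}$ is dense in an open set on which no coordinate vanishes. A relation $\sum t_l(a_{il}-a_{jl})\in\Z a_{ij}$ with $(t_l)\neq0$ as in (iii) holds only on a locally finite union of hyperplanes. Choose the $\theta_{ij}$ such that the limit avoids them. Then so does the solution for large $\kappa$. All conditions are invariant under scaling, and we clear denominators. \hfill\qedsymbol
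\medskip

We fix such numbers with $\kappa$ sufficiently large. Every lower bound for $\kappa$ used below depends only on the arrangement.
\medskip

Next we need a normal form. Let $J\subset k[x,y]$ be generated by the forms $\prod_{l\neq j}\ell_l(x,y,0)$, $0\leq j\leq n$. Then $k[x,y]/J$ is the cokernel of the graded map
\begin{equation}\label{sylv}
\bigoplus_j k[x][y]_{<d_j}\to k[x][y]_{<d},\qquad (p_j)\mapsto\sum_j p_j\prod_{l\neq j}\ell_l(x,y,0),
\end{equation}
where the subscript bounds the degree in $y$. Its determinant is, up to sign, the product of the pairwise resultants. Hence (\ref{sylv}) is injective and
\[
q:=\dim k[x,y]/J=\sum_{i<j}d_id_j .
\]
Let $\kb$ be the set of standard monomials of $J$ for the lexicographic order with $y>x$. It is closed under taking divisors, so its span is invariant under translations.

In what follows $(A,\fm_A)$ is a complete Noetherian local ring with residue field $k$.

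\begin{Lemma}\label{normal}
Let $f\in A[[x,y,z]]$ be congruent to $\prod_j\ell_j(x,y,0)$ modulo $(\fm_A,z)$. There is a unique representation
\[
f=U\cdot(h_0h_1\cdots h_n-F)
\]
with $U$ a unit, $h_j\in A[[x,z]][y]$ monic of degree $d_j$, and $F\in\bigoplus_{b\in\kb}A[[z]]\,b$, such that $h_j\equiv\ell_j(x,y,0)$ and $F\equiv0$ modulo $(\fm_A,z)$.

It commutes with base change and with translations by elements of $\fm_A^{\oplus3}$. Moreover, $\kb$ generates $A[[x,y,z]]/(\prod_{l\neq j}h_l:0\leq j\leq n)$ over $A[[z]]$.
\end{Lemma}

\pf By the Weierstrass preparation theorem we may assume that $f$ is a monic polynomial of degree $d$ in $y$. We solve modulo successive powers of $(\fm_A,z)$. Each step has a unique solution, since (\ref{sylv}) is injective and $\kb$ is a basis of its cokernel. The compatibilities follow from uniqueness, and the last statement from Nakayama's lemma for complete modules. \hfill\qedsymbol
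\medskip

Let $D_{ij}$ be defined by $h_i=h_j=0$. It is finite and free of rank $d_id_j$ over $A[[z]]$.

\begin{Definition}\label{adm}\rm
A tuple $(h_j)$ as in Lemma \ref{normal} is \textbf{admissible} if it reduces to $(h_j^\circ)$ modulo $\fm_A$ and if
\begin{enumerate}
\item[(A1)] $h_j\in(x,y,z)^{d_j}$ for all $j$,
\item[(A2)] $z^{e_{ijl}}$ divides $h_l|D_{ij}$ for distinct $i,j,l\geq1$.
\end{enumerate}
Given (A1), condition (A2) says that the linear parts of $h_1,\dots,h_n$ define lines over $A$ with the given concurrent triples.

For an admissible tuple each $D_{0j}$ splits into three smooth branches. Altogether the $D_{ij}$ have $q$ branches $D_\nu\cong\Spec A[[z]]$. For $D_\nu\subset D_{ij}$ and $l\neq i,j$, the restriction $h_l|D_\nu$ is a unit times a power of $z$. We put $\kappa_\nu=\kappa_{ij}$ and
\begin{equation}\label{PhiT}
\Phi_\nu=\frac{F}{\prod_{l\neq i,j}h_l}\Big|_{D_\nu},\qquad
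T_\nu=\Phi_\nu^{a_{ij}}\prod_{l\neq i,j}(h_l|D_\nu)^{a_{il}-a_{jl}}\qquad(i<j).
\end{equation}
The series $f$ is \textbf{admissible} if its tuple $(h_j)$ is admissible and
\begin{enumerate}
\item[(A3)] each $\Phi_\nu$ is $z^{\kappa_\nu+4}$ times a unit of $A[[z]]$.
\end{enumerate}
\end{Definition}

For admissible $f$ the order of $F|D_\nu$ depends only on $i$ and $j$. We denote it by $o_{ij}=o_\nu$.

\begin{Lemma}\label{interp}
Let $(h_j)$ be admissible. For arbitrary $\Phi_\nu\in z^\kappa A[[z]]$ there is a unique $F\in\bigoplus_{b\in\kb}A[[z]]\,b$ inducing them, and $F$ is divisible by $z^{\kappa-2q}$.
\end{Lemma}

\pf View the $D_\nu$ as points of the $(x,y)$--plane over $A[[z]]$. Any two of them differ in some coordinate by a unit times $z$ or $z^2$. Hence there are Lagrange interpolation polynomials with coefficients in $z^{-2q}A[[z]]$. By the last statement of Lemma \ref{normal} they can be taken in the span of $\kb$. Evaluation is therefore a surjection between free $A((z))$--modules of rank $q$. It is thus bijective, and its inverse has poles of order at most $2q$. \hfill\qedsymbol

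\section{The curve and its admissible deformations}

Let $f$ be admissible over $A$ and $X=\Spec A[[x,y,z]]/(f)$. Let $W$ be obtained from $\Spec A[[x,y,z]]$ by blowing up the origin and then the $A$--points $P\in\kp$ of the exceptional plane, which exist by (A2). Denote by $E$ the total transform of the first exceptional divisor and by $E_P$ the other exceptional divisors. Let $\wX$ and $S_j$ be the strict transforms of $X$ and of $\{h_j=0\}$.

The $S_j$ meet transversally along the strict transforms of the $D_\nu$, which are disjoint and which we denote again by $D_\nu$. No three of the $S_j$ meet. Their exceptional curves are the strict transforms of the $L_j$, again denoted by $L_j$, and the lines $L_{P,j}=S_j\cap E_P$. We call the closed points of the $D_\nu$ the \textbf{nodes}.

Before choosing $\kappa$ we fix a combination $\Lambda\geq2E$ of $E$ and the $E_P$ such that
\begin{equation}\label{nef}
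-\Lambda+(d-2)E+\sum_P(n_P-2)E_P
\end{equation}
is relatively nef for $A=k$. This is possible since $-cE-\sum E_P$ is relatively ample for large $c$. A subscript $\Lambda$ denotes the intersection with the scheme $\Lambda$.

By Lemma \ref{interp}, the local equations of $\wX$ and of $\bigcup S_j$ agree, up to a unit, modulo $\ko_W(-\kappa'E)$, where $\kappa'=\kappa-2q-2d$. Hence $\wX_\Lambda=\bigcup_jS_{j,\Lambda}$ for large $\kappa$.
\medskip

Consider the node of $D_\nu\subset D_{ij}$. There $z$ and the strict transforms $h_i',h_j'$ are coordinates on $W$, and $h_ih_j=z^4h_i'h_j'$. The equation of $\wX$ has the form
\[
h_i'h_j'=z^{-4}F\Big/\prod_{l\neq i,j}h_l=z^{-4}\Phi_\nu+\varepsilon_jh_i'+\varepsilon_ih_j',\qquad\varepsilon_i,\varepsilon_j\in z^{\kappa'}\ko_W .
\]
With $v_i=h_i'-\varepsilon_i$ and $v_j=h_j'-\varepsilon_j$ it becomes
\begin{equation}\label{node}
v_iv_j=z^{-4}\Phi_\nu\,(1+\varepsilon),\qquad \varepsilon\in z^{2\kappa'-\kappa_\nu}\ko_W .
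\end{equation}
Since $\kappa_\nu\leq\frac32\kappa$, the functions $\varepsilon_i,\varepsilon_j,\varepsilon$ vanish on $\Lambda$. For $A=k$ we see that $\wX$ has an $A_{\kappa_\nu-1}$--singularity at each node and is regular elsewhere. In particular $X$ is normal.

Consider on $\wX$ the cycle
\[
Z=\sum_{j\geq0}m_jL_j+\sum_{P,j}b_{P,j}L_{P,j}.
\]
At a node, let $b_i,b_j$ be the coefficients of the two curves through it, lying on $S_i$ and $S_j$. Lemma \ref{numbers} (ii) says that $b_j-b_i=\kappa_\nu a_{ij}$. By (\ref{node}), $z^{b_i}v_j^{a_{ij}}$ and $z^{b_j}v_i^{a_{ji}}$ therefore differ by a unit. We take either of them as the equation of $Z$ at the node. This makes $Z$ an effective Cartier divisor, flat over $A$. Put $\kl=\ko_{\wX}(-Z)$.

\begin{Lemma}\label{sections}
The sections of $\kl$ on $\wX_\Lambda$ correspond to the tuples
\[
u_0\in H^0(S_{0,\Lambda},\ko(-wE)),\qquad u_j\in H^0(S_{j,\Lambda},\ko)\quad(j\geq1),
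\]
such that
\begin{equation}\label{glue}
u_i\,T_\nu=u_j\quad\text{on }D_{\nu,\Lambda},\quad\text{for all }D_\nu\subset D_{ij},\ i<j .
\end{equation}
For $A=k$ the bundle $\kl$ has degree $3w$ on $L_0$ and degree $0$ on the other exceptional curves, and $H^1(\wX,\kl(-\Lambda))=0$.
\end{Lemma}

\pf Put $G_j=\prod_{l\neq j}h_l^{a_{jl}}$. For $j\geq1$ it has order $m_j$ along $L_j$ and $b_{P,j}$ along $L_{P,j}$. So it generates $\kl$ at all points of these curves other than the nodes. In the same way $G_0$ generates $\kl(wE)$ along $L_0$ away from the nodes.

At a node of $D_{jl}$, replacing $h_l'$ by $v_l$ in $G_j$ gives a local generator $G_j^\nu$. On the punctured neighbourhood of the node in $S_{j,\Lambda}$ we have $G_j^\nu/G_j=1$. Hence these generators give isomorphisms $\kl|S_{j,\Lambda}\cong\ko$ for $j\geq1$ and $\kl|S_{0,\Lambda}\cong\ko(-wE)$. This determines the degrees.

By (\ref{node}), the quotient
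\[
G_i^\nu/G_j^\nu=(z^4v_iv_j)^{a_{ij}}\prod_{l\neq i,j}h_l^{a_{il}-a_{jl}}
\]
induces $T_\nu$ on $D_{\nu,\Lambda}$. Since $\wX_\Lambda$ is obtained by gluing the $S_{j,\Lambda}$ along the $D_{\nu,\Lambda}$, the first statement follows.

By adjunction, (\ref{nef}) restricts to $-\Lambda-K_{\wX}$. Thus $\kl(-\Lambda)$ is the canonical bundle twisted by a nef line bundle. We pull back to the minimal resolution, which is crepant, and apply the relative Kawamata--Viehweg vanishing theorem. For birational morphisms of surfaces it holds in every characteristic \cite[Theorem 10.4]{Ko13}. \hfill\qedsymbol

\begin{Proposition}\label{curve}
After multiplying $w$ and the $a_{ij}$ by a positive integer if necessary, there are polynomials $f^\circ,g^\circ\in k[x,y,z]$ such that $f^\circ$ is admissible and $g^\circ$ is a section of $\kl$ inducing the tuple
\[
u_0=\lambda^w+z^{w+1-n}h_1^\circ\cdots h_n^\circ,\qquad u_1=\dots=u_n=1 .
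\]
The curve germ $C=\{f^\circ=g^\circ=0\}$ is reduced and irreducible, of multiplicity $e=3w$. Its strict transform is smooth and meets the exceptional curve only in $Q$.
\end{Proposition}

\pf On $D_\nu\subset D_{0j}$ we have $u_0=\lambda^w$, a unit times $z^w$. For every $\nu$, condition (\ref{glue}) prescribes the $a_{ij}$--th power of the unit $\Phi_\nu/z^{\kappa_\nu+4}$ modulo a fixed power of $z$. In characteristic $0$ we extract a root. In characteristic $p$ we solve modulo $z$ and then multiply $w$ and all $a_{ij}$ by a large power of $p$.

Lemma \ref{interp} gives $F$, and we put $f^\circ=\prod h_j^\circ-F$. By Lemma \ref{sections} the tuple lifts to $g^\circ\in H^0(\wX,\kl)\subset H^0(X,\ko_X)$. Truncating first $F$ and then $g^\circ$ in high degree, we may take both to be polynomials.

The zero divisor $\wC$ of the section $g^\circ$ of $\kl$ meets the exceptional curve only in $Q$. In coordinates $(z,\tau)$ on $\wX$ at $Q$, its equation restricts to a unit times $\tau^{3w}$ on $L_0$ and has a non--zero linear term in $z$. So $\wC\cong\Spec k[[\tau]]$, and $z$ has order $3w$ on it. The complete intersection $C$ is thus irreducible and generically reduced, hence reduced. \hfill\qedsymbol
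\medskip

We write $\gamma^\circ\in k[[\tau]]^3$ for the resulting parametrization of $C$. For the rest of this section let $k=\C$.

\begin{Definition}\rm
Let $A$ be a complete Noetherian local $\C$--algebra with residue field $\C$. We denote by $\kg^\delta(A)$ the set of liftings $(f,g)\in A[[x,y,z]]^2$ of $(f^\circ,g^\circ)$ such that $f$ is admissible, the linear parts of $h_1,\dots,h_n$ define an $A$--point of $I$, and $g$ vanishes on $Z$.

The subset $\kg^\mu(A)$ is defined by the further condition that $u_0|L_0$ is a multiple of $\lambda_A^w$. Here $\lambda_A$ is the flex tangent of the deformed cubic which lifts $\lambda$.
\end{Definition}

All these conditions are closed. For the vanishing of $g$ this holds because $Z$ is proper and flat over $A$.

\begin{Proposition}\label{smooth}
The maps $\kg^\delta\to I$ and $\kg^\mu\to I$ are formally smooth.
\end{Proposition}

\pf Let $A'\to A$ be a surjection of local Artin algebras. Let $(f,g)\in\kg^\delta(A)$, and let a lifting of its image in $I$ be given. Lift $U$ and the $h_j$ to $A'$, respecting (A1) and with the given linear parts. The lifted tuple is admissible and determines $W$, the $S_j$ and the $D_\nu$ over $A'$.

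Over $\C$ we have $H^1(S_{j,\Lambda},\ko)=0$ for $j\geq1$, as $S_j$ is an iterated blowing up of a smooth germ. The sheaf $\ko(-wE)$ on $S_{0,\Lambda}$ is filtered by bundles $\ko_{L_0}(i)$ with $i\geq w$, which have no $H^1$. By flatness, the components $u_j$ of the tuple of $g$ therefore lift to $A'$. For the same reason we may prescribe the lifting of $u_0|L_0$, which settles the extra condition for $\kg^\mu$.

Since $a_{ij}$ is invertible, the $\Phi_\nu$ can be lifted such that (A3) and (\ref{glue}) hold over $A'$. Lemma \ref{interp} then gives an admissible lifting $f'$ of $f$, and the lifted tuple is a section of $\kl$ on $\wX_\Lambda$.

By flatness and the vanishing in Lemma \ref{sections}, this section extends to a section $g'$ of $\kl$ on $\wX$. Its image over $A$ differs from $g$ by a section of $\kl(-\Lambda)$. That section lifts as well, so we may assume that $g'$ lifts $g$. Finally $H^0(\wX,\ko)=H^0(X,\ko)$, by normality over $\C$ and induction on the length of $A'$. Hence $g'$ is represented by a power series lifting $g$. \hfill\qedsymbol

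\begin{Remark}\label{jets}\rm
There is an $M$, independent of $A$, such that $\kg^\delta(A)$, $\kg^\mu(A)$ and their maps to $I$ are invariant under adding elements of $\fm_A(x,y,z)^{M+1}$ to $f$ and $g$.

Indeed, by (A1) and since (\ref{sylv}) is graded, the normal form can be corrected degree by degree in $(x,y,z)$. So the $h_j$ and $F$ change only in degrees $>M-d$. The $\Phi_\nu$ and the local equations of $\wX$ and $Z$ then change by elements of $\ko_W(-M'E)$, where $M'\to\infty$ with $M$. But the conditions refer only to the subscheme $Z+\Lambda$ of $\wX$, which lies in a fixed multiple of $E$.
\end{Remark}

\section{Equinormalizable deformations are admissible}

Let $k$ again be arbitrary, and let $R$ be a complete discrete valuation ring with residue field $k$. We call a lifting $(f,g)\in R[[x,y,z]]^2$ of $(f^\circ,g^\circ)$ \textbf{equinormalizable} if $\gamma^\circ$ lifts to some $\gamma\in R[[\tau]]^3$ with $f\circ\gamma=g\circ\gamma=0$. In this case
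\[
R[[x,y,z]]/(f,g)\to R[[\tau]]
\]
is finite and injective, because this is so modulo $\fm_R$. Both rings are free of rank $e$ over $R[[z]]$.

\begin{Theorem}\label{rigid}
Let $(f,g)$ be an equinormalizable lifting. After a translation by an element of $\fm_R^{\oplus3}$, the series $f$ is admissible and $g$ vanishes on $Z$.
\end{Theorem}

Write $f$ as in Lemma \ref{normal}. Since $L_1,L_2,L_3$ are not concurrent, we can translate such that $h_1,h_2,h_3$ vanish at the origin.

We use the notation of the appendix: $K$ is the completed algebraic closure of the fraction field of $R$, and $\|\ \|_r$ is the Gauss norm of radius $r\in(0,1)$. Consider the following finite list of pairs $(\varphi,N)$ with $\varphi\in R[[z]]$.
\begin{enumerate}
\item[(a)] $\varphi$ is the coefficient of $x^ay^b$ in $h_j$, and $N=d_j-a-b>0$.
\item[(b)] $\varphi=h_l|D_{ij}$ for distinct $i,j,l\geq1$, and $N=e_{ijl}$.
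\item[(c)] $\varphi$ is the $t$--th coefficient of the characteristic polynomial of $h_j\circ\gamma$, $j\geq1$, on $R[[\tau]]$ over $R[[z]]$, and $N=t$.
\item[(d)] $\varphi$ is the $t$--th coefficient of the characteristic polynomial of $F$ on $\ko_{D_{ij}}$ over $R[[z]]$, $0\leq i<j$, and $N=t\,o_{ij}$.
\end{enumerate}
Here the $t$--th coefficient means the $t$--th elementary symmetric function of the eigenvalues. In each case $z^N$ divides $\varphi$ modulo $\fm_R$. Our aim is to show that $z^N$ divides $\varphi$.

We say that $r$ \textbf{satisfies} one of (a)--(d) if $\|\varphi\|_r\leq r^N$ for all pairs of that type. In (b), and for the last coefficients in (c) and (d), the coefficient of $z^N$ is a unit. For these pairs the inequality is then an equality.

For $r\in|K^*|$, regard $z$ as an element of the field $\Omega=\Omega_r$ of Appendix (1), and put $\val=\log_r|\ |$. Let $X_r$ be the curve $f(x,y,z)=0$ in the open unit bidisc over $\Omega$. The $D_{ij}$ give points $\nu=(x_\nu,y_\nu)$ of the bidisc, which we also call nodes. We define $\Phi_\nu,T_\nu\in\Omega$ by (\ref{PhiT}).

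We write $u\approx v$ if $|u-v|<|u|$. The letter $c$ denotes varying units of $R$.

\begin{Lemma}\label{key}
There is an $\eta>0$ with the following property. Let $r\in|K^*|$ satisfy (a), (b) and (c), and assume that $\eta_\nu:=\val F(\nu)-o_\nu$ has absolute value $<\eta$ for all nodes. Then all $\eta_\nu$ vanish, and $T_\nu\approx c$ for the nodes of $D_{ij}$, $i,j\geq1$.
\end{Lemma}

\pf \emph{Step 1: The nodes and the zeros of $g$.} Let $\varpi\in K$ with $|\varpi|=r$. The residue class $\zeta$ of $z/\varpi$ is transcendental over $k$. By (a), the series $h_j(zx',zy',z)/z^{d_j}$ reduces to $\ell_j(x',y',1)$ plus terms of lower degree with coefficients in $\zeta^{-1}k[\zeta^{-1}]$.

The reduced curves specialize to the $L_j$ for $\zeta\to\infty$. Hence the reduced cubic is transversal to the reduced lines, avoids their intersection points, and has $x'$ as a local coordinate where it meets them. Consequently there are $q$ distinct nodes, all with $|x_\nu|,|y_\nu|\leq r$. A node of $D_{0j}$ has distance $r$ from every other node, and $\val h_l(\nu)=1$ there for $l\neq0,j$.

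For the node of $D_{ij}$, $i,j\geq1$, we have $\val h_l(\nu)=e_{ijl}$, using (b) for $l\geq1$. So any two nodes have distance at least $r^2$. Interpolation as in Lemma \ref{interp} now shows that the coefficients of $F$ in $\Omega$ have absolute value at most $r^{\kappa-2q}$.

The zeros of $g$ on $X_r$ are values of $\gamma$. By (c) they satisfy
\begin{equation}\label{zeros}
|h_j|=r\quad\text{for all }j\geq1,\qquad\text{and hence }|x|,|y|\leq r .
\end{equation}

\emph{Step 2: The ends.} Over $r<|x|<1$ the curve $X_r$ consists of $d$ annuli, one for each point of $\bigcup L_j$ on the line $z=0$. Such a point of $L_j$ defines a line on the surface $f^\circ=0$, and $g^\circ$ has order $m_j$ on this line.

All elements of $(\fm_R,z)R[[z]]$ have absolute value at most some $\theta<1$. It follows that, on an annulus belonging to $L_j$,
\begin{equation}\label{ends}
g\approx c\,x^{m_j}
\end{equation}
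for $|x|$ close to $1$. Since $g$ has no zeros on the annulus, this holds on all of it.
\medskip

\emph{Step 3: The linear sheets.} Let $i\geq1$ and write $h_i=y-\pi_i(x)$. By Weierstrass preparation,
\begin{equation}\label{restr}
h_l(x,\pi_i(x))\approx c\prod_{\nu\in D_{il}}(x-x_\nu)\qquad(l\neq i)
\end{equation}
away from the nodes. Let $W_i$ be the open unit disc with the discs $|x-x_\nu|<r^3$ removed, for all nodes $\nu$ on $h_i=0$. On $W_i$ the product of the functions (\ref{restr}) has absolute value at least $r^{3d}$.

By Hensel's lemma, $X_r$ contains the graph of a unique analytic function $y_i$ on $W_i$ with $|y_i-\pi_i|\leq r^{\kappa/2}$. Formula (\ref{restr}) also holds on this graph, and by (\ref{zeros}) $g$ has no zeros on it. By Appendix (2) and (\ref{ends}) there are integers $\alpha_{i\nu}$ with
\begin{equation}\label{sheet}
g(x,y_i(x))\approx c\prod_\nu(x-x_\nu)^{\alpha_{i\nu}},\qquad\sum_\nu\alpha_{i\nu}=m_i .
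\end{equation}

\emph{Step 4: A node between two lines.} Let $\nu$ be the node of $D_{ij}$, $i,j\geq1$. On the bidisc $|h_i|,|h_j|\leq r^3$ we have $h_l\approx h_l(\nu)$ for $l\neq i,j$. The computation leading to (\ref{node}) gives coordinates $v_i,v_j$ on this bidisc, differing from $h_i,h_j$ by at most $r^{\kappa'-3}$, in which $X_r$ is the annulus $v_iv_j\approx\Phi_\nu$. Its boundary circle $|v_j|=r^3$ lies on the $i$--th sheet, and its boundary circle $|v_i|=r^3$ on the $j$--th sheet.

Since $g$ has no zeros on this annulus, $g\approx\text{const}\cdot v_j^\alpha$ for an integer $\alpha$. Comparing with (\ref{sheet}) on both boundary circles, we get $\alpha=\alpha_{i\nu}=-\alpha_{j\nu}=:\alpha_{ij}$ and
\begin{equation}\label{neck}
\Phi_\nu^{\alpha_{ij}}\prod_{\nu'\neq\nu}(x_\nu-x_{\nu'})^{\alpha_{i\nu'}}\approx c\prod_{\nu'\neq\nu}(x_\nu-x_{\nu'})^{\alpha_{j\nu'}} .
\end{equation}
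The products run over the nodes on $h_i=0$ and on $h_j=0$, respectively.

Let $P=L_i\cap L_j$. In (\ref{neck}) we have $\val(x_\nu-x_{\nu'})=2$ if $\nu'$ belongs to two lines through $P$, and $\val(x_\nu-x_{\nu'})=1$ otherwise. Moreover $\val\Phi_\nu=\kappa_\nu+4+\eta_\nu$. Taking valuations gives Kirchhoff's law
\[
(\kappa_{ij}+\eta_\nu)\,\alpha_{ij}=\Big(m_j+\sum_{l:\,P\in L_l}\alpha_{jl}\Big)-\Big(m_i+\sum_{l:\,P\in L_l}\alpha_{il}\Big).
\]
This linear system for the $\alpha_{ij}$ is diagonally dominant. It has a unique solution, depending continuously on the $\eta_\nu$. If these vanish, the solution is $(a_{ij})$ by Lemma \ref{numbers} (ii). Since the $\alpha_{ij}$ are integers, we get $\alpha_{ij}=a_{ij}$ for small $\eta$. As $a_{ij}\neq0$, it follows that $\eta_\nu=0$.
\medskip

\emph{Step 5: A node on the cubic.} Let $\nu\in D_{0j}$. On the open bidisc of radius $r$ around $\nu$, the functions $h_0/z^3$ and $h_j/z$ are coordinates. As in (\ref{node}), $X_r$ meets this bidisc in an open annulus of length $\kappa_\nu+\eta_\nu$, measured by $\val$. The function $g$ has no zeros on it. By (\ref{sheet}), $\val g$ has the limit $m_j$ at the end lying on the $j$--th sheet, and its slope from there is $\alpha_{j\nu}$.

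We claim that the limit at the other end is $m_0$. Let $W_0$ be the open unit disc with the discs $|x-x_{\nu'}|<r^3$ removed, for all nodes $\nu'$ on $h_0=0$. Over $W_0$, Hensel's lemma splits off from $\prod h_l-F$ a monic cubic factor close to $h_0$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the values of $g$ at its roots. They are analytic on $W_0$.

By (\ref{ends}) we have $|\sigma_t|\leq|x|^{tm_0}$ for $|x|>r$, with equality for $t=3$. By Appendix (3), the norm of $\sigma_t$ on the circle $|x-x_\nu|=r'$ has for $r'\uparrow r$ a limit $\leq r^{tm_0}$, again with equality for $t=3$. So all three values of $g$ at a general point of this circle tend to $r^{m_0}$ in absolute value. The end in question lies on this cubic cover, which proves the claim.

We obtain $(\kappa_\nu+\eta_\nu)\alpha_{j\nu}=m_0-m_j$. As in Step 4, $\alpha_{j\nu}=a_{j0}$ and $\eta_\nu=0$.
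\medskip

All exponents in (\ref{neck}) are now known. By (\ref{restr}), this relation reads $T_\nu\approx c$. \hfill\qedsymbol
\bigskip

\noindent\textbf{Proof of Theorem \ref{rigid}:} For a pair $(\varphi,N)$ with $\varphi=\sum\varphi_iz^i$, the inequality $\|\varphi\|_r\leq r^N$ means that $|\varphi_i|\leq r^{N-i}$ for all $i<N$. Let $\rho<1$ be the maximum of the numbers $|\varphi_i|^{1/(N-i)}$, over all pairs and all $i<N$. Then $r$ satisfies (a)--(d) iff $r\geq\rho$.

Suppose that $\rho>0$, and choose $\varpi\in K$ with $|\varpi|=\rho$. We show first that the pairs of types (a), (b) and (c) do not attain the maximum.
\medskip

\emph{Types (a) and (b).} Fix distinct $i,j\geq1$. For $l\neq i,j$ let $p_l\in k[\zeta]$ be the reduction of $(h_l|D_{ij})(\varpi\zeta)/\varpi^{e_{ijl}}$. It has degree $e_{ijl}$. By Lemma \ref{key} for $r=\rho$, the product
\[
\prod_{l\neq i,j}p_l^{\,a_{il}-a_{jl}}
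\]
is an $a_{ij}$--th power in $k(\zeta)$.

Consider a root of one of the $p_l$, and let $n_l$ be its multiplicity in $p_l$. Then $a_{ij}$ divides $\sum_ln_l(a_{il}-a_{jl})$. It also divides the degree $\sum_le_{ijl}(a_{il}-a_{jl})$. Eliminating the term $l=0$, we find that $a_{ij}$ divides
\[
\sum_{l\neq0,i,j}(3n_l-n_0e_{ijl})(a_{il}-a_{jl}).
\]
By Lemma \ref{numbers} (iii), $3n_l=n_0e_{ijl}$ for all $l$. Since $e_{ijl}\in\{1,2\}$ for $l\geq1$, this forces $n_0=3$ and $n_l=e_{ijl}$. Thus all $p_l$ have one and the same root $\zeta_{ij}$, and no other.

Let $\bar h_j\in k[x,y,z]$ be the reduction of $h_j(\varpi x,\varpi y,\varpi z)/\varpi^{d_j}$. It equals $\ell_j$ plus terms of lower degree. If $l=0$ or $e_{ijl}=1$, then $p_l$ is the restriction of $\bar h_l$ to the line $\bar h_i=\bar h_j=0$.

By our choice of origin, $\bar h_j=\ell_j$ for $j=1,2,3$ and $\zeta_{12}=\zeta_{13}=\zeta_{23}=0$. A further line $L_l$ misses at least one vertex of the triangle $L_1,L_2,L_3$. Hence $\bar h_l(0)=0$, that is, $\bar h_l=\ell_l$ for all $l\geq1$. It follows that all $\zeta_{ij}$ vanish.

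Therefore the homogeneous parts of $\bar h_0$ of degree $\leq2$ vanish on $\kp$. The six intersection points of $L_1,\dots,L_4$ lie on no conic, so $\bar h_0=\ell_0$. This settles type (a). Type (b) is settled because all $p_l$ are monomials.
\medskip

\emph{Type (c).} Let $\gamma(\tau)$, $\tau\in\Omega$, be a zero of $g$ on $X_\rho$. By (\ref{zeros}) the point $\gamma(\tau)/\varpi$ has a reduction, which lies on $\prod\ell_j=0$ but on no plane $\ell_j=0$, $j\geq1$. So it defines a point of $L_0$ with values in the residue field of $K(\tau)$.

This field is a rational function field over $k$, by Appendix (4). Since $L_0$ has genus $1$, the point is defined over $k$. Hence all $h_j(\gamma(\tau))/z$ reduce to elements of $k$. The same then holds for $\varphi/z^N$, for every pair of type (c). This means that $|\varphi_i|<\rho^{N-i}$ for $i<N$.
\medskip

Now let $r\in|K^*|$ be slightly smaller than $\rho$. We have shown that $r$ satisfies (a), (b) and (c). By continuity of Newton polygons, the numbers $\eta_\nu$ are small. By Lemma \ref{key} they vanish, so $r$ also satisfies (d). This is a contradiction.

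Hence $\rho=0$, and $z^N$ divides $\varphi$ for all pairs. Types (a), (b) and (d) give (A1), (A2) and (A3), so $f$ is admissible.
\medskip

Type (c) shows that $(h_j\circ\gamma)/(z\circ\gamma)$ is a unit of $R[[\tau]]$ for $j\geq1$. Therefore, over $K$, the plane $z=0$ meets the curve only at the origin, with intersection number $e$. The strict transform $\wC_K$ meets no exceptional curve other than $L_0$, and $\wC_K\cdot L_0=e=3w$.

Write $\operatorname{div}(g)=Z'+\wC_K$ on $\wX_K$. By Lemma \ref{sections}, $Z'$ and $Z$ have the same intersection number with every exceptional curve. The intersection matrix is negative definite \cite{Mu61}, so $Z'=Z$. Thus $g$ vanishes on the generic fibre of $Z$, and by flatness on $Z$. \hfill\qedsymbol

\section{Murphy's law for the strata}

\begin{Theorem}\label{main}
Let $k=\C$, let $I$ be the realization space of the arrangement, and let $(C,0)$ be the curve of Proposition \ref{curve}.
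\begin{enumerate}
\item[(1)] $(\Delta^\delta,0)$ and $(\Delta^\mu,0)$ are smoothly equivalent to $I$.
\item[(2)] In a $\delta$--constant $1$--parameter deformation of $(C,0)$ every fibre has exactly one singular point, of multiplicity $e$.
\item[(3)] Every $\mu$--constant $1$--parameter deformation of $(C,0)$ is equisaturated.
\end{enumerate}
\end{Theorem}

Together with Theorem \ref{Mnev} this proves the first theorem of the introduction.
\medskip

\pf Let $V$ be the space of pairs of polynomials of degree $\leq M$, with base point $(f^\circ,g^\circ)$. For large $M$ it is the base of a versal deformation of the complete intersection $(C,0)$. Its reduced strata $\Sigma^\delta$ and $\Sigma^\mu$ are therefore smoothly equivalent to $\Delta^\delta$ and $\Delta^\mu$. Let $*$ stand for $\delta$ or $\mu$, and let a hat denote completion.

The functor $\kg^*$ defines a closed subscheme $G^*\subset\widehat V$. By Proposition \ref{smooth} and Remark \ref{jets}, $G^*$ is formally smooth over $\widehat I$. In particular it is reduced. Translation gives a map
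\[
G^*\times\widehat{\C^3}\to\widehat V .
\]
This map is injective on tangent spaces. Indeed, a non--zero directional derivative of $f^\circ$ has order $d-1$, whereas the first component of a tangent vector of $G^*$ has order $\geq d$. So the map is a closed embedding. Call its image $H^*$.

We claim that $H^*=\widehat{\Sigma^*}$. Both are reduced, so it suffices to compare their points over $R=\C[[s]]$.
\medskip

Let $(f,g)\in G^\delta(R)$. The zero scheme $\wC$ of the section $g$ of $\kl$ is flat over $R$ with special fibre $\Spec\C[[\tau]]$. Hence it is $\Spec R[[\tau]]$. The cokernel of $R[[x,y,z]]/(f,g)\to R[[\tau]]$ is $R$--free of rank $\delta(C,0)$ and is supported along the origin. So the generic fibre is singular only at the origin, with the same $\delta$ and with multiplicity $e$.

Its branches correspond to the zeros of $u_0|L_0$. If there is only one zero, then it differs from the deformed flex by a $3w$--torsion point specializing to zero, so it equals this flex. Thus the generic fibre has one branch iff $(f,g)\in G^\mu(R)$.

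The pairs in $V$ which define at the origin a reduced curve with the given $\delta$ (and, for $*=\mu$, with one branch) form a constructible set. By semicontinuity its closure lies in $\Sigma^*$ near the base point. As $\Sigma^*$ is invariant under small translations, $H^*\subset\widehat{\Sigma^*}$.
\medskip

Conversely, consider a holomorphic arc in $\Sigma^\delta$ through the base point. By Theorem \ref{TBG} (1) it defines an equinormalizable lifting over $R$. By Theorem \ref{rigid} it lies in $H^\delta$. If the arc lies in $\Sigma^\mu$, then the singular point has one branch by Theorem \ref{TBG} (2), so the arc lies in $H^\mu$. By Artin's approximation theorem \cite{Ar68} the holomorphic arcs in $\Sigma^*$ are dense in the formal ones. This proves the claim.

Hence $\Sigma^*$ and the product of $I$ with a smooth germ have isomorphic completions. By \cite{Ar68} they are isomorphic. This proves (1), and (2) was shown along the way.
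\medskip

On a $\mu$--constant arc, $z$ has order $e$ on the smooth curve $\wC$ in every fibre, and a suitable linear combination of $1,x/z,y/z$ has order $1$. So the generic plane projection of every fibre has characteristic $(e;e+1)$. Together with the constancy of $\mu$ this is equisaturation (cf. \cite{BGG80} and \cite[Section 10.1]{Gr17}). \hfill\qedsymbol

\begin{Remark}\rm
Among the equisingularity conditions listed in \cite[Section 10.1]{Gr17}, equisaturation is the strongest and $\mu$--constancy the weakest. For our curves they all define the same reduced stratum $\Delta^\mu$. By (2), no fibre over $\Delta^\delta$ is nodal.
\end{Remark}

\begin{Corollary}\label{global}
Let $(T,t)$ be as in Theorem \ref{Mnev}. For large $M$ there is an integral complete intersection curve $\Gamma\subset\P^3$ of type $(M,M)$ with a single singular point, which is unibranch, such that the reduced locus of curves of the same geometric genus in the Hilbert scheme is, at $\Gamma$, smoothly equivalent to $(T,t)$.
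\end{Corollary}

\pf Add general forms of degree $M$ to $f^\circ$ and $g^\circ$. By finite determinacy the singularity at the origin does not change. By Bertini's theorem the projective curve $\Gamma$ is smooth elsewhere. It is connected and unibranch, hence integral. At this pair the space $V$ is smooth over the Hilbert scheme and versal for $(C,0)$. The locus in question pulls back to the $\delta$--constant stratum. \hfill\qedsymbol

\begin{Theorem}\label{charp}
Let $k$ be algebraically closed of characteristic $p>0$. There is an irreducible complete intersection curve $\Spec k[[x,y,z]]/(f^\circ,g^\circ)$ which has no equinormalizable lifting to any complete discrete valuation ring of characteristic $0$ with residue field $k$.
\end{Theorem}

\pf Apply Proposition \ref{curve} to the arrangement of all lines defined over $\F_p$. By Theorem \ref{rigid}, an equinormalizable lifting to $R$ yields lines over $R$ with the same concurrent triples. The other triples remain non--concurrent, since they are so modulo $\fm_R$. But the projective plane over $\F_p$ can be realized only over fields of characteristic $p$. \hfill\qedsymbol
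\medskip

The curve itself lifts, being a complete intersection, and so does its parametrization. For a plane curve every lifting of the parametrization induces a lifting of the equation, so no plane example exists.

\section{Comments and open problems}

Our results concern the reduced structure of the strata. The proof of Theorem \ref{rigid} uses valuation rings and gives no information about infinitesimal deformations.
\medskip

\noindent\textbf{Problem 1:} Which non--reduced germs occur, up to smooth equivalence, as the base of the semiuniversal deformation of the normalization of a complete intersection curve?
\medskip

The multiplicity $3w$ of our curves is very large and grows with the arrangement.
\medskip

\noindent\textbf{Problem 2:} Does Murphy's law hold for complete intersection curves of bounded multiplicity? What is the least multiplicity for which $\Delta^\mu$ can be singular?

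\section{Appendix: Valued fields}

We recall some standard facts. General references are \cite[Chapter 2]{FP04} and \cite[1.4.4]{Be90}. Let $R$ and $K$ be as in Section 4.

\begin{enumerate}
\item[(1)] The \textbf{Gauss norm} $\|\sum\varphi_iz^i\|_r=\max|\varphi_i|r^i$ is multiplicative and depends continuously on $r$. We denote by $\Omega_r$ a complete algebraically closed valued field containing $(K(z),\|\ \|_r)$. It contains $R[[z]]$. If $r=|\varpi|$ with $\varpi\in K$, then $K(z)$ has residue field $k(\zeta)$, where $\zeta$ is the class of $z/\varpi$.

The absolute values of the roots of a monic polynomial depend continuously on those of its coefficients, through the Newton polygon. They are all equal to $\theta$ iff the $t$--th coefficient has absolute value $\leq\theta^t$ for all $t$, with equality for the last one.

\item[(2)] Let $u$ be an analytic function without zeros on a disc from which finitely many disjoint open discs, with centres $x_\nu$, have been removed. Then
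\[
u\approx\text{const}\cdot\prod_\nu(x-x_\nu)^{\alpha_\nu}
\]
at every point, with unique integers $\alpha_\nu$. On an open or closed annulus with coordinate $v$ we have likewise $u\approx\text{const}\cdot v^\alpha$.

\item[(3)] Let $u$ be analytic on the open unit disc with finitely many discs of radius $<r$ removed, and let $|a|\leq r<1$. The supremum norms of $u$ on $|x|=r'$ for $r'\downarrow r$, and on $|x-a|=r'$ for $r'\uparrow r$, have the same limit.

\item[(4)] Since $K$ is algebraically closed, any extension of its valuation to a simple extension $K(\tau)$ has as residue field either $k$ or a rational function field in one variable over $k$. Completion does not change the residue field.
\end{enumerate}

\end{document}
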